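\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\cL{{\cal L}}
\def\cV{{\cal V}}
\def\wh{\widehat}
\def\ov{\overline}
\def\ve{\varepsilon}
\def\capa{{\rm cap}}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A STRICT INEQUALITY BETWEEN THE FREE FIELD AND\\
INTERLACEMENT THRESHOLDS ON ALL TRANSIENT TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Let $h_*$ be the critical level for the excursion sets of the Gaussian free field on a transient tree with unit weights, and $u_*$ the critical level for the vacant set of random interlacements. We prove that $h_*<\sqrt{2u_*}$ as soon as $0<u_*<\infty$. This removes both geometric assumptions from a theorem of Ab\"acherli and Sznitman, and covers all super-critical Galton-Watson trees. The ratio $h_*^2/(2u_*)$ is at most $1-\log 2/\log(100+1/u_*)$, and the constant $\log 2$ is optimal. We also show that $\{\varphi\ge 0\}$ percolates on every transient tree, although $h_*$ can vanish for any given value of $u_*\in(0,\infty)$. The strict inequality fails for some graphs with unit weights, and for some weighted trees.
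\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article compares two percolation thresholds on a transient tree: that of the level sets of the Gaussian free field, and that of the vacant set of random interlacements. Isomorphism theorems give a weak inequality between them. Ab\"acherli and Sznitman \cite{AS} showed that the inequality is strict when the tree satisfies two regularity conditions along all its rays. We show that no such condition is needed, and we find how close to equality a tree can come.

\medskip
Throughout, $T$ is a locally finite tree with root $x_0$. Its edges carry unit weights, and simple random walk on $T$ is transient. The Green function $g(x,y)$ is the expected number of visits to $y$ by the walk started at $x$, divided by the degree of $y$. Under $\IP^G$, the Gaussian free field $(\varphi_x)_{x\in T}$ is centered with covariance $g$, and
\begin{equation}\label{0.1}
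h_*=\inf\big\{h\in\IR;\ \IP^G\mbox{-a.s., $\{\varphi\ge h\}$ has no infinite component}\big\}.
\end{equation}
Under $\IP^I$, the vacant set $\cV^u$ of random interlacements at level $u\ge0$ satisfies
\begin{equation}\label{0.2}
\IP^I[K\subseteq\cV^u]=e^{-u\,\capa(K)},\ \mbox{for finite $K\subseteq T$},
\end{equation}
where $\capa(K)$ is the capacity of $K$, and
\begin{equation}\label{0.3}
u_*=\inf\big\{u\ge0;\ \IP^I\mbox{-a.s., $\cV^u$ has no infinite component}\big\}.
\end{equation}

These definitions make sense on any transient weighted graph. One always has $h_*\ge0$, see \cite{BLM} and the Appendix of \cite{AS}. Moreover, on any such graph,
\begin{equation}\label{0.4}
h_*\le\sqrt{2u_*},\ \mbox{if all infinite connected sets have infinite capacity}.
\end{equation}
Indeed, the sign clusters of the field on the cable system are then bounded by Theorem 1.1 of \cite{DPR}, and the coupling of Lupu \cite{Lupu} applies, see also (1.33) of \cite{Sz16}.

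\medskip
The strict inequality was proved for regular trees by Sznitman \cite{Sz16}. For general trees, the best result known to us is Theorem 3.4 of \cite{AS}. Write $|x|$ for the height of $x$, $x^-$ for its parent, $d_x$ for its number of children, and $R^\infty_x$ for the resistance from $x$ to infinity in the tree of its descendants. That theorem gives $h_*<\sqrt{2u_*}$ when $0<u_*<\infty$ and there are $A,B,M,\delta>0$ such that
\begin{equation}\label{0.5}
\sum_{y\in(x_0,x)}1\{R^\infty_y\le A,\ d_{y^-}\le M\}\ge\delta|x|
\quad\mbox{and}\quad
\sum_{y\in(x_0,x]}\frac1{R^\infty_y(1+R^\infty_y)}\le B|x|
\end{equation}
for all but finitely many of the $x$ with infinitely many descendants. For super-critical Galton-Watson trees, these conditions are verified in \cite{AS} when the offspring law has an exponential moment.

\medskip
Our main result is Theorem \ref{theo3.2}. It shows that on {\it every} transient tree with $0<u_*<\infty$,
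\begin{equation}\label{0.6}
h_*^2\le 2u_*\Big(1-\frac{\log2}{\log(100+1/u_*)}\Big),\quad\mbox{and hence}\quad h_*<\sqrt{2u_*}.
\end{equation}
The equality $h_*=\sqrt{2u_*}$ thus holds only when both sides vanish or both are infinite, see Corollary \ref{cor3.3}. In Theorem \ref{theo6.1} we deduce the strict inequality for all super-critical Galton-Watson trees, even when the mean is infinite.

\medskip
By (\ref{0.6}), the ratio $h_*/\sqrt{2u_*}$ can only approach $1$ when $u_*$ is small. In this regime we determine the asymptotics of the optimal bound. Setting
\begin{equation}\label{0.7}
H(u)=\sup\{h_*(T);\ T\mbox{ a transient tree with }u_*(T)\le u\},
\end{equation}
we prove in Theorem \ref{theo5.1} that
\begin{equation}\label{0.8}
\frac{H(u)^2}{2u}=1-\frac{\log2}{\log\frac1u-2\log\log\frac1u+O(1)},\ \mbox{as $u\to0$}.
\end{equation}
We do not compute $H(u)$ for fixed $u$, and do not claim that (\ref{0.6}) is sharp for large $u_*$.

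\medskip
We also examine the lower bound $h_*\ge0$. For super-critical Galton-Watson trees of finite mean, $h_*>0$ was proved by Drewitz, Gallo and Pr\'evost \cite{DGP}. On the other hand, Remark 2.4 of \cite{AS} gives a tree with $h_*=u_*=0$. It then asks whether $\{\varphi\ge0\}$ always percolates, under a condition on the resistances $R^\infty_x$. Theorem \ref{theo4.1} gives a positive answer, without that condition:
\begin{equation}\label{0.9}
\IP^G[x_0\conn{\varphi\ge0}\infty]>0\ \mbox{on every transient tree}.
\end{equation}
Knowing that $u_*>0$ does not help to go above level zero. By Proposition \ref{prop5.3},
\begin{equation}\label{0.10}
\mbox{for each $0<u<\infty$, there is a tree with $u_*=u$ and $h_*=0$}.
\end{equation}
Finally, Proposition \ref{prop5.4} shows that the tree structure is needed in (\ref{0.6}):
\begin{equation}\label{0.11}
\mbox{there are transient graphs with unit weights and $0<h_*=\sqrt{2u_*}<\infty$}.
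\end{equation}
The same happens on some weighted trees, see Remark \ref{rem5.5}.

\medskip
The proof in \cite{AS} combines a coupling with a bound on connection probabilities that is exponential in the graph distance. The conditions (\ref{0.5}) tie this distance to the two models. Our proof uses neither the coupling nor the graph distance. With $r_x$ the correlation of $\varphi_{x_0}$ and $\varphi_x$, we show that for $h>0$,
\begin{equation}\label{0.12}
\IP^G[x_0\conn{\varphi\ge h}x]\le e^{-\frac{h^2}2\capa([x_0,x])}\,r_x^\gamma,
\end{equation}
where $\gamma>0$ depends on $h$ only. The first factor is the connection probability in $\cV^{h^2/2}$. We then find cut-sets on which $r_x$ is nearly dominated by a flow, and conclude with H\"older's inequality.

\medskip
The article is organized as follows. Section 1 contains notation and a cut-set criterion for $u_*$. We prove (\ref{0.12}) in Section 2, the main theorem in Section 3, and (\ref{0.9}) in Section 4. The examples behind (\ref{0.8}), (\ref{0.10}) and (\ref{0.11}) are built in Section 5. Section 6 treats Galton-Watson trees.

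\section{Notation and preliminary facts}

This section gathers the electrical identities we need, and relates $u_*$ to sums over cut-sets.

\medskip
We write $[x_0,x]$ for the geodesic from the root to $x$, with a round bracket when an endpoint is omitted. The tree formed by $x$ and its descendants is $T_x$, and $x\wedge y$ is the last common vertex of $[x_0,x]$ and $[x_0,y]$. A {\it ray} is an infinite self-avoiding path from $x_0$, and a {\it cut-set} is a finite set of vertices which meets every ray. The letter $Y$ denotes a standard normal variable, and $\ov\Phi(t)=P[Y\ge t]$. In (\ref{0.1}) and (\ref{0.3}) it suffices to consider the component of $x_0$, see (1.18) and (1.33) of \cite{AS}.

\medskip
For $x\in T$ we set
\begin{equation}\label{1.1}
c_x=\frac1{R^\infty_x}\in[0,\infty),\qquad \alpha_x=\frac1{1+c_x},\qquad \wh c_x=\frac{c_x}{1+c_x}.
\end{equation}
The series and parallel laws give
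\begin{equation}\label{1.2}
c_x=\sum_{y^-=x}\wh c_y,\qquad c_x\le\frac1{g(x,x)}\le1+c_x,\qquad c_{x_0}=\frac1{g(x_0,x_0)}>0.
\end{equation}
By the Markov property, see (1.8) and Lemma 1.1 of \cite{AS},
\begin{equation}\label{1.3}
\varphi_y=\alpha_y\,\varphi_{y^-}+\sqrt{\alpha_y}\;Y_y,\ \mbox{for $y\ne x_0$},
\end{equation}
where the $Y_y$ are independent standard normal variables, independent of $\varphi_{x_0}$. We define
\begin{equation}\label{1.4}
S_x=\sum_{y\in(x_0,x]}\log(1+c_y),\qquad\theta_x=c_x\,e^{-S_x}.
\end{equation}
By (\ref{1.2}), $\theta$ is a flow, that is, $\theta_x=\sum_{y^-=x}\theta_y$ for all $x$. Hence
\begin{equation}\label{1.5}
\sum_{x\in\Pi}\theta_x\le c_{x_0},\ \mbox{if $\Pi$ is finite and no vertex of $\Pi$ descends from another}.
\end{equation}
By (\ref{1.3}), $g(x_0,x)=g(x_0,x_0)e^{-S_x}$, so the correlation of $\varphi_{x_0}$ and $\varphi_x$ is
\begin{equation}\label{1.6}
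r_x=e^{-S_x}\sqrt{\frac{g(x_0,x_0)}{g(x,x)}}\le e^{-S_x}\sqrt{\frac{1+c_x}{c_{x_0}}}.
\end{equation}

On any transient graph with unit weights, and for $K$ finite, the inverse of the matrix $(g(x,y))_{x,y\in K}$ is the matrix of the quadratic form
\begin{equation}\label{1.7}
f\mapsto\inf\Big\{\sum_{{\rm edges}\ \{x,y\}}(F(x)-F(y))^2;\ F\mbox{ finitely supported, }F=f\mbox{ on }K\Big\}.
\end{equation}
The equilibrium measure $e_K$ is the measure on $K$ with $\sum_y g(x,y)e_K(y)=1$ for all $x\in K$. Its mass is $\capa(K)$, and $e_K(x)$ is the degree of $x$ times the probability that the walk from $x$ never returns to $K$. On $T$, the walk from $y$ avoids $y^-$ with probability $\wh c_y$. Since $c_y-\wh c_y=c_y\wh c_y$, we find for finite connected $K\ni x_0$ that
\begin{equation}\label{1.8}
e_K(x)=\sum_{y^-=x,\ y\notin K}\wh c_y\ \ \mbox{for $x\in K$},\qquad
\capa(K)=c_{x_0}+\sum_{y\in K\setminus\{x_0\}}c_y\wh c_y.
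\end{equation}
We write $C_x=\capa([x_0,x])$. From (\ref{0.2}) and (\ref{1.8}) one recovers the description due to Teixeira \cite{Teix}:
\begin{equation}\label{1.9}
\begin{array}{l}
\mbox{given $x_0\in\cV^u$, the component of $x_0$ in $\cV^u$ is distributed as in the}\\
\mbox{independent site percolation keeping $y\ne x_0$ with probability $e^{-uc_y\wh c_y}$.}
\end{array}
\end{equation}
The next lemma is an instance of the method of Lyons \cite{Lyons}.

\begin{lemma}\label{lem1.1}
If $u>u_*$, then $\inf_\Pi\sum_{x\in\Pi}e^{-uC_x}=0$, where $\Pi$ runs over all cut-sets.
\end{lemma}

\begin{proof}
Suppose that the infimum is positive. The max-flow min-cut theorem, see Section 3.1 of \cite{LP}, provides $A<\infty$ and a non-negative flow $\mu$ with $\mu_{x_0}=1$ and $\mu_x\le Ae^{-uC_x}$ for all $x$. Pick $v\in(u_*,u)$ and set
\[
M_n=\sum_{|x|=n}\mu_x\,e^{vC_x}\,1\{[x_0,x]\subseteq\cV^v\},
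\]
so that $\IE^I[M_n]=1$. Fix $x$ at height $n$ and $t\ge0$. The $y$ at height $n$ with $C_{x\wedge y}\ge t$, if any, lie in $T_z$, where $z$ is the first vertex of $[x_0,x]$ with $C_z\ge t$. Their total $\mu$-mass is thus at most $Ae^{-ut}$. By (\ref{1.8}), the capacity of $[x_0,x]\cup[x_0,y]$ is $C_x+C_y-C_{x\wedge y}$. Therefore
\[
\IE^I[M_n^2]=\sum_{|x|=|y|=n}\mu_x\mu_y\,e^{vC_{x\wedge y}}\le1+\int_0^\infty ve^{vt}Ae^{-ut}\,dt<\infty.
\]
By the Cauchy-Schwarz inequality, $\inf_n\IP^I[M_n>0]>0$. So $\cV^v$ percolates, which contradicts $v>u_*$.
\end{proof}

\section{A bound on connection probabilities}

The aim of this section is the following estimate. Its constants do not depend on the tree.

\begin{proposition}\label{prop2.1}
Assume that
\begin{equation}\label{2.1}
D\ge100,\qquad h\ge\frac4{\sqrt D\,\log D},\qquad\gamma=\frac{\log2}{\log D}.
\end{equation}
Then, for all $x\in T$,
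\begin{equation}\label{2.2}
\IP^G[x_0\conn{\varphi\ge h}x]\le e^{-\frac{h^2}2C_x}\,r_x^\gamma.
\end{equation}
\end{proposition}

We first prove two lemmas. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norms attached to $L^2$ of the standard normal law. For $0<\rho<1$, the operator
\[
P_\rho f(a)=E\big[f(\rho a+\sqrt{1-\rho^2}\,Y)\big]
\]
is self-adjoint, and has eigenvalue $\rho^k$ on the $k$-th Hermite polynomial. Bounded functions are identified with multiplication operators. The first lemma is a standard spectral gap argument. It underlies the Hoeffding inequalities for Markov chains in \cite{LePe}, \cite{FJS}, and a related computation for regular trees appears in Section 2 of \cite{Sz19}.

\begin{lemma}\label{lem2.2}
If $w,w':\IR\to[0,1]$ are measurable, then
\begin{equation}\label{2.3}
\|\sqrt w\,P_\rho\sqrt{w'}\|^2\le\big(\rho+(1-\rho)E[w(Y)]\big)\big(\rho+(1-\rho)E[w'(Y)]\big).
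\end{equation}
\end{lemma}

\begin{proof}
The Hermite expansion and the Cauchy-Schwarz inequality give
\[
\|P_{\sqrt\rho}(\sqrt wf)\|^2\le\rho\,\|\sqrt wf\|^2+(1-\rho)\langle\sqrt w,f\rangle^2\le\big(\rho+(1-\rho)E[w(Y)]\big)\|f\|^2.
\]
The same holds for $w'$, and $\sqrt w\,P_\rho\sqrt{w'}=(P_{\sqrt\rho}\sqrt w)^*(P_{\sqrt\rho}\sqrt{w'})$.
\end{proof}

For $z\ge0$ we set $\Psi(z)=E[e^{-zY}1\{Y\ge0\}]$. This function decreases, and $\Psi(0)=\frac12$.

\begin{lemma}\label{lem2.3}
Under (\ref{2.1}), for all $s\ge1$,
\begin{equation}\label{2.4}
B(s)\stackrel{\rm def}{=}\frac1s+\Big(1-\frac1s\Big)\Psi\Big(h\Big(s-\frac2s\Big)_+\Big)\le s^{-2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\sigma=\sqrt D\ge10$ and $\ell=\log\sigma$, so that $2\gamma=\ell^{-1}\log2<1$ and $\sigma^{2\gamma}=2$. By monotonicity we may assume that $h=2/(\sigma\ell)$.

\medskip
Consider first $s\le\sigma/2$. We use $B(s)\le\frac12(1+\frac1s)$. The function $\log(\frac12(1+\frac1s))+2\gamma\log s$ is convex in $\log s$ and vanishes at $s=1$. At $s=\sigma/2$ it equals
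\[
\log\Big(1+\frac2\sigma\Big)-\frac{(\log2)^2}\ell\le\frac1\ell\Big(\frac{2\log10}{10}-(\log2)^2\Big)<0.
\]
This proves (\ref{2.4}) for $s\le\sigma/2$.

\medskip
Now let $v=s/\sigma\ge\frac12$. The density of $|Y|$ is at most $\frac45$, so $|Y|$ stochastically dominates the uniform law on $[0,\frac54]$. For $z>0$ and $\zeta=\frac54z$, this yields
\[
\Psi(z)=\frac12E[e^{-z|Y|}]\le\frac{1-e^{-\zeta}}{2\zeta}\le\frac1{2+\zeta},
\]
where the last inequality amounts to $\tanh\frac\zeta2\le\frac\zeta2$. Since $s\ge5$, we have $\frac54(s-\frac2s)\ge s$. Hence
\[
B(s)\le\frac{1+\frac1s+h}{2+hs}\le\frac{1+\eta}{2(1+v/\ell)},\quad\mbox{with }\eta=\frac2\sigma+\frac2{\sigma\ell}.
\]
By concavity, $s^{2\gamma}=2v^{2\gamma}\le2(1+(v-1)\ell^{-1}\log2)$, and therefore
\[
B(s)\,s^{2\gamma}\le\frac{\ell+\eta\ell-(1+\eta)\log2+v(1+\eta)\log2}{\ell+v}.
\]
For $\sigma\ge10$ one has $\eta\ell\le0.67<\log2$ and $(1+\eta)\log2\le1.29\log2<1$. The last fraction is thus at most $1$.
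\end{proof}

\noindent
{\it Proof of Proposition \ref{prop2.1}}: Let $K=[x_0,x]=\{x_0,x_1,\dots,x_n\}$, and let $p$ be the density of $(\varphi_{x_i})_{0\le i\le n}$. The inverse covariance matrix maps the constant vector ${\bf 1}$ to $e_K$, so
\[
p(a+h{\bf 1})=p(a)\exp\Big\{-h\sum_ie_K(x_i)\,a_i-\frac{h^2}2C_x\Big\}.
\]
We integrate over $a\in[0,\infty)^{n+1}$. With
\[
\xi_i=\frac{\varphi_{x_i}}{\sqrt{g(x_i,x_i)}},\qquad z_i=h\,e_K(x_i)\sqrt{g(x_i,x_i)},\qquad w_i(a)=e^{-z_ia}1\{a\ge0\},
\]
we obtain, for any $h\ge0$,
\begin{equation}\label{2.5}
\IP^G[x_0\conn{\varphi\ge h}x]=e^{-\frac{h^2}2C_x}\,\IE^G\Big[\prod_{i=0}^nw_i(\xi_i)\Big].
\end{equation}
By (\ref{1.3}), $(\xi_i)$ is a Gaussian Markov chain with standard normal marginals. Its transition operators are $P_{\rho_i}$, with $\rho_i$ the correlation of $\xi_{i-1}$ and $\xi_i$. In particular $r_x=\rho_1\cdots\rho_n$. Setting $A_i=\sqrt{w_{i-1}}\,P_{\rho_i}\sqrt{w_i}$, we have
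\begin{equation}\label{2.6}
\IE^G\Big[\prod_{i=0}^nw_i(\xi_i)\Big]=\langle\sqrt{w_0},A_1\cdots A_n\sqrt{w_n}\rangle\le\prod_{i=1}^n\|A_i\|.
\end{equation}
It remains to show that $\|A_i\|\le\rho_i^\gamma$ for each $i$.

\medskip
Deleting the edge $\{x_{i-1},x_i\}$ leaves two trees. Let $t$ and $t'$ be the conductances to infinity from $x_{i-1}$ and from $x_i$ in these trees. By (\ref{1.7}), the inverse covariance matrix of $(\varphi_{x_{i-1}},\varphi_{x_i})$ has diagonal entries $1+t$, $1+t'$ and off-diagonal entries $-1$. Thus
\begin{equation}\label{2.7}
\rho_i=\frac1{ss'},\quad\mbox{where $s=\sqrt{1+t}$, $s'=\sqrt{1+t'}$},
\end{equation}
and $g(x_{i-1},x_{i-1})\ge s^{-2}$.

Now $t$ is the sum of the conductances to infinity through the remaining edges at $x_{i-1}$. Each term is smaller than $1$, because the edges have unit weight. By (\ref{1.8}), $e_K(x_{i-1})$ is the same sum with at most one term left out, namely that of the other edge of $K$ at $x_{i-1}$. Hence $e_K(x_{i-1})\ge(t-1)_+=(s^2-2)_+$, and $z_{i-1}\ge h(s-\frac2s)_+$. Since $\rho_i\le1/s$, Lemma \ref{lem2.3} gives
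\[
\rho_i+(1-\rho_i)\Psi(z_{i-1})\le B(s)\le s^{-2\gamma}.
\]
The same argument at $x_i$ gives $\rho_i+(1-\rho_i)\Psi(z_i)\le(s')^{-2\gamma}$. By Lemma \ref{lem2.2}, we conclude that $\|A_i\|\le(ss')^{-\gamma}=\rho_i^\gamma$. \hfill$\square$

\section{The inequality $h_*<\sqrt{2u_*}$}

We now prove the main theorem by summing (\ref{2.2}) over a cut-set. The cut-sets given by Lemma \ref{lem1.1} must first be modified, because $r_x$ is much larger than the flow $\theta_x$ when $c_x$ is small. Vertices with very small $c_x$ contribute little to the capacity, so we can move the cut-set towards the root at a bounded cost.

\begin{lemma}\label{lem3.1}
For each $\ve>0$ there is $A=A(\ve,c_{x_0})<\infty$ with the following property. For every cut-set $\Pi$ there is a cut-set $\Pi'$ such that
\begin{equation}\label{3.1}
\sum_{x\in\Pi'}r_x^{1+\ve}\le A,\quad\mbox{and}\quad\sum_{x\in\Pi'}e^{-vC_x}\le e^{v/\ve}\sum_{x\in\Pi}e^{-vC_x}\ \mbox{for all $v\ge0$}.
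\end{equation}
\end{lemma}

\begin{proof}
Call $x$ {\it good} if $x=x_0$ or $c_x\ge e^{-\ve S_x}$. If $c_x\ge1$, then by (\ref{1.6}),
\[
r_x^{1+\ve}\le r_x\le(2/c_{x_0})^{1/2}\,\theta_x.
\]
If $e^{-\ve S_x}\le c_x<1$, then
\[
r_x^{1+\ve}\le(2/c_{x_0})^{(1+\ve)/2}e^{-(1+\ve)S_x}\le(2/c_{x_0})^{(1+\ve)/2}\,\theta_x.
\]
Also $r_{x_0}=1=\theta_{x_0}/c_{x_0}$. Thus, with $A'$ depending only on $\ve$ and $c_{x_0}$,
\begin{equation}\label{3.2}
r_x^{1+\ve}\le A'\theta_x,\ \mbox{for all good $x$}.
\end{equation}
If $y$ is not good, the inequality $\wh c_y\le\log(1+c_y)$ shows that
\begin{equation}\label{3.3}
c_y\wh c_y\le e^{-\ve S_y}(S_y-S_{y^-})\le\int_{S_{y^-}}^{S_y}e^{-\ve t}\,dt.
\end{equation}
For $x\in\Pi$, let $x'$ be the last good vertex of $[x_0,x]$. By (\ref{1.8}) and (\ref{3.3}), $C_x-C_{x'}\le1/\ve$. Let $\Pi'$ consist of the vertices of $\{x';\,x\in\Pi\}$ which have no strict ancestor in this set. Then $\Pi'$ is a cut-set and satisfies the second bound in (\ref{3.1}). The first bound follows from (\ref{3.2}) and (\ref{1.5}).
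\end{proof}

Sums of powers of $r_x$ over cut-sets also occur in the work of M\"onch \cite{Mo} on loop soups. He shows that their critical exponent is at most $1$ under the capacity condition in (\ref{0.4}). Here we need both sums in (\ref{3.1}) to be controlled on the same cut-set.

\medskip
For $u>0$ we define
\begin{equation}\label{3.4}
D(u)=\min\{D\ge100;\ uD(\log D)^2\ge16\}.
\end{equation}
Since $(\log100)^2>16$, one has $D(u)\le100+1/u$.

\begin{theorem}\label{theo3.2}
Let $T$ be a transient tree, and let $0<u<\infty$ satisfy $u_*\le u$. Then
\begin{equation}\label{3.5}
h_*^2\le2u\Big(1-\frac{\log2}{\log D(u)}\Big).
\end{equation}
In particular, if $0<u_*<\infty$, then (\ref{0.6}) holds and $h_*<\sqrt{2u_*}$.
\end{theorem}

\begin{proof}
Set $D=D(u)$ and $\gamma=\log2/\log D<\frac12$. Take $h>0$ with $h^2>2u(1-\gamma)$. Then $h^2>u$, so (\ref{2.1}) holds by (\ref{3.4}). Choose $\ve>0$ small enough that
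\[
v\stackrel{\rm def}{=}\frac{h^2}{2(1-\gamma')}>u,\quad\mbox{where }\gamma'=\frac\gamma{1+\ve}.
\]
Let $\Pi$ be a cut-set, and $\Pi'$ as in Lemma \ref{lem3.1}. If the component of $x_0$ is infinite, it contains a ray, and thus meets $\Pi'$. By Proposition \ref{prop2.1}, H\"older's inequality and (\ref{3.1}),
\begin{equation}\label{3.6}
\IP^G[x_0\conn{\varphi\ge h}\infty]\le\sum_{x\in\Pi'}\big(e^{-vC_x}\big)^{1-\gamma'}\big(r_x^{1+\ve}\big)^{\gamma'}
\le A^{\gamma'}\Big(e^{v/\ve}\sum_{x\in\Pi}e^{-vC_x}\Big)^{1-\gamma'}.
\end{equation}
As $v>u_*$, the infimum over $\Pi$ of the right-hand side vanishes by Lemma \ref{lem1.1}. Hence $0\le h_*\le h$, and (\ref{3.5}) follows.
\end{proof}

\begin{corollary}\label{cor3.3}
On every transient tree, $h_*\le\sqrt{2u_*}$. Equality holds if and only if $h_*=u_*=0$ or $h_*=u_*=\infty$.
\end{corollary}

\begin{proof}
When $u_*=0$, letting $u\to0$ in (\ref{3.5}) gives $h_*=0$. The case $u_*=\infty$ is trivial, and Theorem \ref{theo3.2} covers the remaining case.
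\end{proof}

\section{Percolation at level zero}

In this section we answer the question from Remark 2.4 3) of \cite{AS}. The argument is independent of Sections 2 and 3.

\begin{theorem}\label{theo4.1}
On every transient tree,
\begin{equation}\label{4.1}
\IP^G[x_0\conn{\varphi\ge0}\infty]\ge\frac18\Big(1-\exp\Big\{-\frac1{2000\,g(x_0,x_0)}\Big\}\Big)>0.
\end{equation}
\end{theorem}

We will construct a sub-solution of the recursion satisfied by the connection probabilities. We fix
\begin{equation}\label{4.2}
\beta=\frac1{200},\qquad b=10\beta,\qquad\tau=2\beta(b+\beta)=\frac{11}{20000},
\end{equation}
and define for $c\ge0$ and $a\in\IR$
\begin{equation}\label{4.3}
W_c(a)=1-e^{-2\beta c(a+\beta)},\qquad F_c(a)=W_c(\max(a,b)).
\end{equation}
The choice of $W_c$ is suggested by the explicit connection probabilities above negative levels on cable systems, see \cite{DW}. Passing from $W_c$ to $F_c$ compensates for killing at $0$ rather than at $-\beta$, as long as $c$ is not too large.

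\begin{lemma}\label{lem4.2}
Let $0\le c\le8000$ and $a\ge0$. Set $\alpha=\frac1{1+c}$, $\wh c=\alpha c$ and $X=\alpha a+\sqrt\alpha\,Y$. Then
\begin{equation}\label{4.4}
E[F_c(X)1\{X\ge0\}]\ge F_{\wh c}(a).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $a\ge b$. Since $c-c\wh c=\wh c$, a Gaussian integration gives
\[
E[W_c(X)]=W_{\wh c}(a)=F_{\wh c}(a).
\]
The function $F_c1_{[0,\infty)}-W_c$ is non-negative outside $(-\beta,0)$. The density $p$ of $X$ satisfies $p(-z)\le p(z)$ for $z\ge0$. So the left-hand side of (\ref{4.4}) exceeds the right-hand side by at least
\[
\int_0^\beta\big(W_c(b)-W_c(z)-W_c(-z)\big)p(z)\,dz\ge\big(W_c(b)-2W_c(0)\big)\int_0^\beta p(z)\,dz,
\]
where we used the concavity of $W_c$. With $t=2\beta^2c\le0.4$, we have
\[
W_c(b)=1-e^{-11t}\ge(1+e^{-t}+e^{-2t})(1-e^{-t})\ge2W_c(0),
\]
and (\ref{4.4}) follows.

\medskip
Assume now that $a<b$. Then $F_{\wh c}(a)=1-e^{-\tau\wh c}\le\tau\min(c,1)$. If $c\ge3$, the left-hand side of (\ref{4.4}) is at least $\frac12(1-e^{-3\tau})\ge\tau$. If $c<3$, then $X\ge\frac12$ on $\{Y\ge1\}$, and the left-hand side is at least
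\[
\ov\Phi(1)(1-e^{-\beta c})\ge0.14\,\beta c\ge0.11\,\beta c=\tau c.\qedhere
\]
\end{proof}

\noindent
{\it Proof of Theorem \ref{theo4.1}}: Fix $n\ge1$. For $|x|\le n$ and $a\ge0$, run the recursion (\ref{1.3}) in $T_x$ from $\varphi_x=a$. Let $f_x(a)$ be the probability that $x$ is connected to height $n$ in $T_x\cap\{\varphi\ge0\}$, and set $f_x(a)=0$ for $a<0$. On $[0,\infty)$ we have $f_x=1$ when $|x|=n$, and otherwise
\begin{equation}\label{4.5}
f_x=1-\prod_{y^-=x}(1-\wh f_y),\quad\mbox{where }\wh f_y(a)=E[f_y(\alpha_ya+\sqrt{\alpha_y}\,Y)].
\end{equation}
We show by induction on $n-|x|$ that, on $[0,\infty)$,
\begin{equation}\label{4.6}
{\rm i)}\ \ f_x\ge\tfrac14F_{c_x},\qquad\quad{\rm ii)}\ \ f_x\ge\tfrac12\ \mbox{ if $c_x\ge8000$}.
\end{equation}
This is clear when $|x|=n$. Let $|x|<n$, and assume (\ref{4.6}) for all children $y$ of $x$. Then
\begin{equation}\label{4.7}
\wh f_y\ge\tfrac14F_{\wh c_y}\ \mbox{on $[0,\infty)$}.
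\end{equation}
Indeed, when $c_y\le8000$ this follows from i) and Lemma \ref{lem4.2}, and otherwise ii) gives $\wh f_y\ge\frac14$.

The function $\delta\mapsto1-\prod_{y^-=x}(1-\delta F_{\wh c_y}(a))$ is concave on $[0,1]$. It vanishes at $0$, and by (\ref{1.2}) it equals $F_{c_x}(a)$ at $1$. Taking $\delta=\frac14$ and using (\ref{4.5}), (\ref{4.7}), we obtain i) for $x$. Further, $F_{\wh c_y}\ge1-e^{-\tau\wh c_y}\ge\wh c_y(1-e^{-\tau})$, because $\wh c_y\le1$. When $c_x\ge8000$, this gives
\[
f_x\ge1-\exp\{-\tfrac14c_x(1-e^{-\tau})\}\ge1-e^{-1}\ge\tfrac12,
\]
which is ii). This proves (\ref{4.6}).

By i) at the root, $x_0$ is connected to height $n$ in $\{\varphi\ge0\}$ with probability at least $\frac12\cdot\frac14(1-e^{-\tau c_{x_0}})$. We let $n\to\infty$, and (\ref{4.1}) follows since $\tau\ge1/2000$. \hfill$\square$

\section{Some extremal examples}

We now show that the bounds on $h_*$ cannot be improved in the senses described in (\ref{0.8}), (\ref{0.10}) and (\ref{0.11}).

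\medskip
The trees in this section are spherically symmetric: each vertex at height $n$ has $d_n\ge1$ children. There are $Z_n=d_0\cdots d_{n-1}$ such vertices, and we write $c_n$, $\wh c_n$, $C_n$ for the corresponding values of $c_x$, $\wh c_x$, $C_x$. One has
\begin{equation}\label{5.1}
R_n\stackrel{\rm def}{=}\frac1{c_n}=Z_n\sum_{j>n}\frac1{Z_j},\qquad\theta_x=\frac{c_0}{Z_{|x|}}.
\end{equation}
Moreover,
\begin{equation}\label{5.2}
u_*=\liminf_n\frac{\log Z_n}{C_n},\ \mbox{when $C_n\to\infty$}.
\end{equation}
Indeed, if $v$ is larger than the lower limit, then $Z_ne^{-vC_n}\to0$ along a subsequence, and $\cV^v$ does not percolate. If $v$ is smaller, then $\inf_nZ_ne^{-vC_n}>0$. Every cut-set $\Pi$ satisfies $\sum_{x\in\Pi}1/Z_{|x|}\ge1$, so Lemma \ref{lem1.1} gives $v\le u_*$.

\medskip
Our first example is a regular tree with rare generations of very high degree. These generations have almost the same effect on $\{\varphi\ge h\}$ as on $\cV^{h^2/2}$.

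\begin{theorem}\label{theo5.1}
The function $H$ from (\ref{0.7}) satisfies (\ref{0.8}).
\end{theorem}

\begin{proof}
Write $L=\log\frac1u$. By (\ref{3.4}), $\log D(u)=L-2\log L+O(1)$ as $u\to0$. The upper bound on $H$ thus follows from Theorem \ref{theo3.2}.

\medskip
For the lower bound, let $u$ be small, and define $d\ge2$ and $b>0$ by
\begin{equation}\label{5.3}
d=\Big\lfloor\frac1{uL^2}\Big\rfloor,\qquad d+b=\frac{\log d}{u\,(1-1/d)^3}.
\end{equation}
For large $N$ we set $M=\lceil bN\rceil\ge d$. We let $(d_n)$ be periodic, with a period made of $N$ terms equal to $d$ followed by one term equal to $M$. Comparison with the $d$-ary tree gives $\wh c_n\ge1-1/d$. By (\ref{1.2}), $c_n\le d_n$ and $c_n\wh c_n\ge d_n(1-1/d)^2$. Hence, by (\ref{1.8}) and (\ref{5.2}),
\[
u_*\le\frac{N\log d+\log M}{(1-1/d)^2(Nd+M)}\ \underset{N\to\infty}{\longrightarrow}\ u\,(1-1/d),
\]
so that $u_*\le u$ for large $N$.

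Let $0<h\le\sqrt{2u}$. By (\ref{1.3}), if $\varphi_{y^-}\ge h$ and $Y_y\ge h\sqrt{1+d_{|y|}}$, then $\varphi_y\ge h$. Thus, when $\varphi_{x_0}\ge h$, the component of $x_0$, observed every $N+1$ generations, contains a Galton-Watson process with mean
\[
\big(d\,\ov\Phi(h\sqrt{1+d})\big)^N\,M\,\ov\Phi(h\sqrt{1+M}).
\]
The logarithm of this mean, divided by $N$, converges as $N\to\infty$ to
\[
\log d+\log\ov\Phi(h\sqrt{1+d})-\frac{h^2b}2\ \ge\ \log d-\log2-O\Big(\frac1L\Big)-\frac{h^2}{2u}\,\frac{\log d}{(1-1/d)^3},
\]
where we used $h\sqrt{1+d}\le2/L$. When the right-hand side is positive, $h_*\ge h$ for large $N$. It follows that
\[
\frac{H(u)^2}{2u}\ge\Big(1-\frac1d\Big)^3\Big(1-\frac{\log2+O(1/L)}{\log d}\Big)=1-\frac{\log2}{\log d+O(1)}.
\]
Since $\log d=L-2\log L+o(1)$, the proof is complete.
\end{proof}

For the second example we need a better bound than (\ref{2.3}) when $\rho$ is close to $1$. We denote by $\pi$ the multiplication by $1_{[0,\infty)}$, and set $\Lambda(\rho)=\|\pi P_\rho\pi\|\le1$.

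\begin{lemma}\label{lem5.2}
As $\rho\uparrow1$, one has $\Lambda(\rho)\le\rho^{1-o(1)}$.
\end{lemma}

\begin{proof}
It suffices to show that $\liminf_{\rho\uparrow1}(1-\Lambda(\rho))/(1-\rho)\ge1$. Otherwise there are $\lambda<1$, $\rho_j\uparrow1$, and unit vectors $f_j$ vanishing on $(-\infty,0)$, whose coordinates $f_{j,k}$ in the orthonormal Hermite basis satisfy
\[
\frac{1-\langle f_j,P_{\rho_j}f_j\rangle}{1-\rho_j}=\sum_{k\ge1}(1+\rho_j+\dots+\rho_j^{k-1})f_{j,k}^2\le\lambda.
\]
Then $\limsup_j\sum_{k\ge K}f_{j,k}^2\le1/K$ for each $K$, so a subsequence converges in $L^2$. Its limit $f$ has norm $1$ and vanishes on $(-\infty,0)$. By Fatou's lemma, $\sum_kkf_k^2\le\lambda$, that is, $f$ is in the Gaussian Sobolev space and $\|f'\|^2\le\lambda$. The odd function $f(a)-f(-a)$ then has variance $2$, while its derivative has squared norm at most $2\lambda<2$. This contradicts the Gaussian Poincar\'e inequality.
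\end{proof}

\begin{proposition}\label{prop5.3}
For each $0<u<\infty$ there is a transient tree with $u_*=u$ and $h_*=0$.
\end{proposition}

\begin{proof}
Set $A=2u^{-1}\log2$, $n_2=0$ and $n_{k+1}=n_k+k^2$ for $k\ge2$. We define
\begin{equation}\label{5.4}
d_{n_k}=\lceil Ak^2\rceil,\qquad d_{n_k+jk}=2\ \mbox{ for $1\le j<k$},\qquad d_n=1\ \mbox{ otherwise}.
\end{equation}
Between the heights $n_k$ and $n_{k+1}$, the tree is thus made of paths of length $k$ without branching.

\medskip
We first compute $u_*$. Since $Z_{n_{k+1}}\ge2Z_{n_k}$, (\ref{5.1}) gives $R_{n_k}\le\sum_{i\ge k}2^{k-i}\,2i=4k+4$. In particular the tree is transient. Further,
\[
R_{n_k}=\frac1{d_{n_k}}\Big(k\sum_{j=0}^{k-1}2^{-j}+2^{1-k}R_{n_{k+1}}\Big),\quad\mbox{so that }c_{n_k}\sim\frac{Ak}2.
\]
One has $c_n\le2/k$ for $n_k<n\le n_{k+1}-k$, and $c_n\le1/(n_{k+1}-n)$ for $n_{k+1}-k<n<n_{k+1}$. The heights strictly between $n_k$ and $n_{k+1}$ thus contribute at most $6$ to the sum in (\ref{1.8}). For $n_k\le n<n_{k+1}$ and $k\to\infty$, we obtain
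\begin{equation}\label{5.5}
C_n\sim\frac{Ak^2}4,\qquad\log Z_n\sim\frac{k^2}2\log2.
\end{equation}
By (\ref{5.2}), $u_*=u$.

\medskip
We turn to $h_*$. Fix a ray and $k\ge3$. Let $y$, $y'$ be the vertices of the ray at heights $n_k+k$ and $n_{k+1}-k$. For each edge between $y$ and $y'$, the conductances $t,t'$ in (\ref{2.7}) are at most $2/k$, so its correlation is at least $(1+2/k)^{-1}$. By (\ref{1.4}), (\ref{1.6}) and (\ref{5.1}), the product of these correlations is
\begin{equation}\label{5.6}
\frac{r_{y'}}{r_y}=2^{-(k-2)}\,\frac{c_y}{c_{y'}}\sqrt{\frac{g(y,y)}{g(y',y')}}=O(2^{-k}).
\end{equation}
In the last step we used that $k/3\le g(z,z)\le1/c_z\le k+R_{n_{k+1}}=O(k)$ for $z\in\{y,y'\}$.

Now let $h>0$ and $|x|=n=n_k$. In (\ref{2.5}) we bound each $w_i$ by $1_{[0,\infty)}$ and argue as in (\ref{2.6}). Together with Lemma \ref{lem5.2} and (\ref{5.6}), this gives
\[
\IP^G[x_0\conn{\varphi\ge h}x]\le e^{-\frac{h^2}2C_n}\prod_{i=1}^n\Lambda(\rho_i)\le e^{-\frac{h^2}2C_n}\,2^{-(1-o(1))k^2/2}.
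\]
By (\ref{5.5}), $Z_n$ times this bound tends to $0$. Hence $h_*\le h$ for all $h>0$, and $h_*=0$.
\end{proof}

By Theorem \ref{theo4.1}, the level set percolates at the critical level on this tree. Note also that the first condition in (\ref{0.5}) fails for it.

\medskip
In the trees of Theorem \ref{theo5.1}, each generation of low degree costs the free field a factor close to $\frac12$. On a graph with cycles, redundant connections can remove this cost.

\begin{proposition}\label{prop5.4}
For all small $u>0$, there is a locally finite, connected, transient graph with unit weights such that $u_*=u$ and $h_*=\sqrt{2u}$.
\end{proposition}

\begin{proof}
The construction has two ingredients. The first is the tree $T^0$ with $d_n=n+2$, essentially the example in Remark 2.4 2) of \cite{AS}. For this tree, $\wh c_n\ge\frac12$ and $c_n\wh c_n\ge d_n/4$. A path of length $n$ moving away from the root thus has capacity at least $n^2/8$, and only $e^{O(n\log n)}$ such paths start from a given vertex. By (\ref{1.7}), capacities can only increase in a larger graph. Therefore, in any graph containing $T^0$,
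\begin{equation}\label{5.7}
\mbox{for all $v>0$, a.s.\ $\cV^v$ contains no infinite self-avoiding path of $T^0$}.
\end{equation}

The second ingredient is a sequence of expanders, see \cite{HLW}. There are $\Delta_0<\infty$, $\eta\in(0,1]$, and graphs $G_n$ on $\{1,\dots,2^n\}$, $n\ge1$, with degrees at most $\Delta_0$, in which each set $U$ with $|U|\le2^{n-1}$ has at least $\eta|U|$ neighbors outside $U$. With $\ve=\eta/20$,
\begin{equation}\label{5.8}
\begin{array}{l}
\mbox{after the removal of at most $\ve2^n$ vertices, $G_n$ has a component}\\
\mbox{with at least $0.9\cdot2^n$ vertices}.
\end{array}
\end{equation}
Indeed, a union of components of total size at most $2^{n-1}$ has only removed vertices as outer neighbors, so its size is at most $2^n/20$. Adding components one at a time, we see that one of them is larger than $2^{n-1}$. The others have total size at most $2^n/20$, and (\ref{5.8}) follows.

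\medskip
We now define the graph. Fix an integer $k$ with $(3/4)^{k\ve}\le1/4$. The {\it ordinary} vertices are the triples $(n,z,i)$, with $n\ge1$, $z\in G_n$ and $1\le i\le k$. We join $(n,z,i)$ to $(n,z',j)$ whenever $z$ and $z'$ are neighbors in $G_n$. For each $n$, $z\le2^n$ and $i,j\le k$, we add a vertex joined to $(n,z,i)$ and to $(n+1,z,j)$, called a {\it bridge of order $n$}. At this stage, the ordinary vertices have degree at most $\Delta=(\Delta_0+2)k$.

Joining a vertex to the root of a new copy of $T^0$ adds $\wh c_0\in[\frac12,1)$ to its conductance to infinity. We attach the same number of copies to each ordinary vertex, with total conductance $\kappa\ge8\Delta$. We assume that $u$ is small enough that $P[Y<\sqrt{2u\kappa}]\le\frac23$. To each bridge of order $n$ we attach at least one copy, with total conductance $\kappa_n\sim nu^{-1}\log2$.

\medskip
An infinite self-avoiding path in this graph either ends up in a copy of $T^0$, or visits bridges of all large orders. In both cases it has infinite capacity, so (\ref{0.4}) gives $h_*\le\sqrt{2u_*}$. For $v>u$, the probability that some bridge of order $n$ belongs to $\cV^v$ is at most $k^22^ne^{-v\kappa_n}$, which is summable. With (\ref{5.7}) we find $u_*\le u$. It only remains to prove that $h_*\ge\sqrt{2u}$.

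\medskip
Let $0<h<\sqrt{2u}$, and let $K$ be a finite set of ordinary vertices. The form (\ref{1.7}) is at least $\kappa\sum_Kf^2$. It is at most $(\kappa+2\Delta)\sum_Kf^2$, as one sees by taking $F=0$ on all bridges and on the other ordinary vertices. The density of $(\varphi_x)_{x\in K}$ is thus at most $(5/4)^{|K|/2}$ times that of independent centered normal variables with variance $1/\kappa$. Hence
\begin{equation}\label{5.9}
\IP^G[\varphi<h\mbox{ on }K]\le\big(\tfrac23\sqrt{5/4}\,\big)^{|K|}\le(3/4)^{|K|}.
\end{equation}
Remove $z$ from $G_n$ when $\varphi<h$ at all $k$ vertices $(n,z,i)$. By (\ref{5.9}), more than $\ve2^n$ vertices are removed with probability at most $2^{2^n}(3/4)^{k\ve2^n}\le2^{-2^n}$. So a.s.\ the component $\Gamma_n$ given by (\ref{5.8}) exists for all large $n$. The set $O_n$ of vertices $(n,z,i)$ with $z\in\Gamma_n$ at which $\varphi\ge h$ is then connected. Since $|\Gamma_n\cap\Gamma_{n+1}|\ge2^{n-1}$, at least $2^{n-1}$ bridges join $O_n$ to $O_{n+1}$.

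Given the field on the ordinary vertices, its values at these bridges are independent normal variables with non-negative means and variance $1/(2+\kappa_n)$. They are all below $h$ with conditional probability at most $\exp\{-2^{n-1}\ov\Phi(h\sqrt{2+\kappa_n})\}$. This is summable because $h^2<2u$. By the Borel-Cantelli lemma, $\{\varphi\ge h\}$ a.s.\ has an infinite component.
\end{proof}

\begin{remark}\label{rem5.5}\rm
The strict inequality also fails on some weighted trees. Take $d_n=2^{n+1}$, and give the edges between heights $n$ and $n+1$ the weight $\lambda_n=(n+1)/d_n$. Then
\[
\frac1{c_n}=\sum_{j\ge n}\frac{Z_n}{(j+1)Z_j}\sim\frac1n.
\]
With weights, the terms $c_y\wh c_y$ in (\ref{1.8}) become $c_n^2/(\lambda_{n-1}+c_n)$, so that $C_n\sim n^2/2$. As $\log Z_n\sim\frac{n^2}2\log2$, a first moment bound gives $u_*\le\log2$.

In the weighted form of (\ref{1.3}), the value at height $n$ is a positive multiple of the value at the parent, plus an independent centered normal variable of variance $1/(\lambda_{n-1}+c_n)$. When $0<h<\sqrt{2\log2}$, we have $d_{n-1}\ov\Phi(h\sqrt{\lambda_{n-1}+c_n})\to\infty$. Comparison with a branching process, as in the proof of Theorem \ref{theo5.1}, shows that $\{\varphi\ge h\}$ percolates. Together with (\ref{0.4}), this yields $u_*=\log2$ and $h_*=\sqrt{2u_*}$. \hfill$\square$
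\end{remark}

\section{Application to Galton-Watson trees}

Theorem 5.4 of \cite{AS} gives $h_*<\sqrt{2u_*}$ for super-critical offspring laws with an exponential moment. We now remove all moment assumptions.

\begin{theorem}\label{theo6.1}
Let $T$ be a Galton-Watson tree whose offspring law $\nu$ on $\{0,1,\dots\}$ has mean $m\in(1,\infty]$. Almost surely on non-extinction, $T$ is transient and
\begin{equation}\label{6.1}
h_*<\sqrt{2u_*}<\infty.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{theo3.2}, we only need transience and $0<u_*<\infty$. The non-degeneracy of $u_*$ is due to Tassy \cite{Tassy}. We include a short proof, which makes it clear that $m=\infty$ is allowed.

\medskip
Choose $M$ with $m_M=\sum_{k\le M}k\nu(k)>1$. Prune $T_x$ by deleting the strict descendants of all vertices with more than $M$ children. This gives a Galton-Watson tree of mean $m_M$. On non-extinction the generation sizes of $T$ tend to infinity, so a.s.\ the pruned tree is infinite for some $x$. Such a tree is a.s.\ transient, and its critical probability for Bernoulli percolation is $1/m_M$, see \cite{Lyons}. In particular $T$ is transient. Along the rays of the pruned tree, one has $c_y\wh c_y\le d_y\le M$. By (\ref{1.9}), $u_*\ge M^{-1}\log m_M>0$.

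\medskip
Let $f$ be the generating function of $\nu$, $q$ the extinction probability, and $E^\nu$ the expectation over $T$. Set $\cL(u)=E^\nu[e^{-u\wh c_{x_0}}]$, with all conductances and capacities equal to $0$ on finite trees. By (\ref{1.8}), $C_x$ is at least the sum of $\wh c_y$ over the $y\notin[x_0,x]$ whose parent lies in $[x_0,x)$. The branching property thus gives
\begin{equation}\label{6.2}
E^\nu\Big[\sum_{|x|=n}e^{-uC_x}\Big]\le f'(\cL(u))^n.
\end{equation}
Since $T$ is transient on non-extinction, $\cL(u)\to q$ as $u\to\infty$. Moreover, $f'$ is continuous on $[0,1)$ and $f'(q)<1$. For large $u$, the sum in (\ref{6.2}) therefore tends to $0$ a.s., and $u_*\le u$.
\end{proof}

\begin{remark}\label{rem6.2}\rm
When $1<m<\infty$, Theorem 1.1 of \cite{DGP} gives $h_*>0$. Combined with Theorem \ref{theo6.1}, it shows that $0<h_*<\sqrt{2u_*}<\infty$ a.s.\ on non-extinction, for every super-critical offspring law of finite mean. \hfill$\square$
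\end{remark}

\end{document}
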